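\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Sym}{Sym}
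\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On congruences of $p$-adic $L$-functions\\
in the absence of multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two ordinary eigenforms with irreducible residual
representation have congruent modular symbols. All primes~$p$ are allowed,
and no $p$-distinguishedness is assumed. When the residual representation is
scalar at~$p$, the $p$-adic $L$-function modulo~$p$ depends linearly on an
extra invariant, the reduction of the ordinary quotient. The comparison
theorems of Greenberg--Vatsal and Emerton--Pollack--Weston for Iwasawa
invariants then hold away from one exceptional line, on which the invariants
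jump.

MSC Classif.: 11R23 (primary), 11F33, 11F67, 11F80 (secondary).
\end{abstract}

\section{Introduction}

Let $V$ be an irreducible two-dimensional representation of $G_\QQ$ over
$\FF=\overline{\FF}_p$, and let $\alpha\in\FF^\times$. The Hida family
$\cH(V,\alpha)$ is the set of ordinary $p$-stabilised newforms~$f$, of any
level and any weight $k\ge2$, with residual representation~$V$ and
$a_p(f)\equiv\alpha$. Each such form has analytic and algebraic Iwasawa
invariants $\mu(f)$ and $\lambda(f)$. The basic rule for comparing two members
of the family says that $\mu(f)=0$ if and only if $\mu(g)=0$, and that in this
case
\begin{equation}\label{rule}
\lambda(f)+\sum_{\ell\in\Sigma}e_\ell(f)=\lambda(g)+\sum_{\ell\in\Sigma}e_\ell(g).
\end{equation}
Here $\Sigma$ is the set of primes dividing the two tame levels, and $e_\ell$
is the $\lambda$-invariant of the Euler factor at~$\ell$.

The rule was proved in weight two by Greenberg and Vatsal~\cite{GV}, using
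Vatsal's congruences~\cite{Vat99}, and in all weights by Emerton, Pollack and
Weston~\cite{EPW}. The latter authors thereby also answered, for the
representations they treat, Mazur's question~\cite{Maz79} whether $V$ has an
$L$-function modulo~$p$. These results assume that $p$ is odd and that $V$ is
$p$-distinguished. On the analytic side the assumptions are needed for the
multiplicity one theorem (\cite{Wil95}, Theorem~2.1), which turns a congruence
of $q$-expansions into a congruence of modular symbols.

They exclude every elliptic curve at the prime~$2$, as well as the Hida
families through weight one forms with scalar Frobenius at~$p$. When the
decomposition group $G_p$ acts on~$V$ by scalars, multiplicity one does fail
(see \cite{Kil}, \cite{WieMult} and~\cite{CG}). For instance, the two elliptic
curves of conductor $431$ have congruent newforms modulo~$2$, but meet
trivially in $J_0(431)$ (see~\cite{ARS}). This leaves two questions for
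general $p$ and~$V$.
\begin{enumerate}[(a)]
\item When do congruent ordinary eigenforms have congruent modular symbols?
\item Does the rule~(\ref{rule}) hold throughout $\cH(V,\alpha)$?
\end{enumerate}
At $p=2$, Matsuno~\cite{Mat} has compared the invariants of an elliptic curve
with those of its quadratic twists. We know of no earlier result for arbitrary
congruent forms in the scalar case.
\smallskip

Both answers involve the line $C_f\subset V$ obtained by reducing the ordinary
line of the Galois representation of~$f$. It is determined by $(V,\alpha)$
unless $G_p$ acts by scalars.

We answer Question~(a) for every prime and modulo every power~$\varpi^n$ of a
uniformiser. The modular symbols are congruent if and only if the
$q$-expansions are congruent and the Galois representations modulo~$\varpi^n$
are isomorphic \emph{together with their ordinary filtrations}
(Theorem~\ref{criterion}). Modulo~$\varpi$ we find all linear relations between
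the symbols: they are exactly the linear relations between the equations of the
lines~$C_f$ (Theorem~\ref{linear}). In the scalar case Mazur's $L$-function
modulo~$p$ is therefore replaced by a pencil of power series, indexed by the
lines of~$V$ (Corollary~\ref{pencil}).

The answer to Question~(b) is Theorem~\ref{main}. There is one exceptional line
in~$V$. The rule holds for $f$ and~$g$ if $C_f=C_g$, and also if neither line
is exceptional. If only $C_g$ is exceptional and $\mu(f)=0$, then the rule
fails: either $\mu(g)>0$, or the right hand side of~(\ref{rule}) is strictly
larger than the left. In Section~\ref{SecLines} we show that the exceptional
line does occur. This happens for every $V$ which is scalar at~$p$ once $p$ is
large, and at $p=2$ it happens already for elliptic curves. There the usual
congruence between two $2$-adic $L$-functions is replaced by a relation between
three.

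The analytic part of Theorem~\ref{main} covers all branches of the $p$-adic
$L$-function. At $p=2$ it assumes that complex conjugation acts non-trivially
on~$V$. The algebraic part is proved for odd~$p$ and the trivial branch. We do
not prove that any $\mu$-invariant vanishes, nor that the analytic and the
algebraic exceptional lines coincide.
\smallskip

We add some words on the proof, which uses no $p$-adic families. Modular
symbols are first reduced to weight two, following Ash and Stevens~\cite{AS}.
They then give torsion points on a Jacobian, to which one attaches logarithmic
differentials in characteristic~$p$, as in \cite{Maz77}, II.14. Edixhoven
\cite{Ed06} and Wiese~\cite{WieFaith} also use the $p$-torsion of the Jacobian
to compare cohomology with $q$-expansions when multiplicity one is not
available.

Our substitute for multiplicity one is Theorem~\ref{principle}, which says that
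an ordinary class is determined by the $q$-expansions of its Galois conjugates.
We deduce it from the unbounded denominators theorem of Calegari, Dimitrov and
Tang~\cite{CDT}. This use of their theorem is not new. Chi, Liu and
Nie~\cite{CLN}, who credit the idea to Yin, apply it to the conjectures of
Manin and Stevens, and \cite{RT} applies it to rational torsion. An earlier
result of the same kind is Vatsal's theorem on multiplicative
subgroups~\cite{Vat05}. In characteristic zero, the ordinary line appears as an
invariant of Hida families through irregular weight one points in \cite{BD}
and~\cite{BMP}.

\subsection{Notation}

The prime $p$ is arbitrary. We view $\Qbar$ inside~$\CC$ and fix an isomorphism
$\CC\cong\Qbar_p$. This gives subgroups $I_p\subset G_p\subset G_\QQ$ and a
complex conjugation~$c$. We take $\FF$ to be the residue field of~$\Qbar_p$,
and a bar denotes reduction to~$\FF$. By $\cO$ we mean the ring of integers,
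with uniformiser~$\varpi$, of a finite extension $K$ of~$\QQ_p$ containing the
coefficients of the forms at hand. Frobenius elements are arithmetic, and $\HH$
is the upper half plane.

A level $M$ is always divisible by~$p$ and at least~$5$. Its prime-to-$p$ part
is the tame level. We write $Y_M$ for the curve over~$\QQ$ classifying elliptic
curves with an embedding of~$\mu_M$, and $X_M$ for its compactification. Thus
$Y_M(\CC)=\Gamma_1(M)\backslash\HH$. A function on $X_M$ is defined over a
given field if and only if its $q$-expansion at~$\infty$ is (see~\cite{DI}).

\section{Modular symbols}

In this section we attach a lattice of modular symbols to an ordinary
eigenform, and we embed its reductions into a space of symbols of weight two.

\subsection*{Hecke and Galois action}

Let $A$ be a ring. An integral matrix $\gamma=\mat abcd$ of non-zero
determinant acts on homogeneous polynomials of degree $k-2$ over~$A$ by
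$(P|\gamma)(X,Y)=P(dX+cY,bX+aY)$. It acts on homomorphisms $\phi$ from
$\mathrm{Div}^0(\mathbb{P}^1(\QQ))$ to such polynomials by
$(\phi|\gamma)(D)=\phi(\gamma D)|\gamma$. Let $\Symb_k(M,A)$ be the module of
$\Gamma_1(M)$-invariant homomorphisms. The Hecke operator $T_m$ is the sum of
the matrices
\begin{equation}\label{hecke}
\sigma_a\mat ab0d,\qquad ad=m,\quad a>0,\quad (a,M)=1,\quad 0\le b<d,
\end{equation}
where $\sigma_a\in\SL_2(\ZZ)$ is congruent to $\mat{a^{-1}}00a$ modulo~$M$.
These operators commute with the involution $\iota=\mat100{-1}$. A cusp
form~$h$ gives the symbol
$$\phi_h([r]-[s])=2\pi i\int_s^r h(z)(Y-zX)^{k-2}\,dz,$$
and $h\mapsto\phi_h$ is Hecke equivariant.

By \cite{AS}, Proposition~4.2, modular symbols compute cohomology with compact
supports. If $A$ is $\cO$, a quotient of~$\cO$, or~$\FF$, we thus have
$$\Symb_k(M,A)=H^1_c\big(Y_{M,\Qbar},\,\Sym^{k-2}\mathcal{T}\otimes A(1)\big),$$
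where $\mathcal{T}$ is the $p$-adic Tate module of the universal elliptic curve
and $\ZZ_p(1)$ is trivialised by $(e^{2\pi i/p^n})_n$. This defines an action
of~$G_\QQ$ commuting with the~$T_m$.

In weight two, $\Symb_2(M,A)=\Hom(H_1(X_M(\CC),\mathrm{cusps};\ZZ),A)$ commutes
with base change in~$A$. Moreover $\iota=-c$ in weight two, because $c$ acts by
$z\mapsto-\bar z$ on~$\HH$ and by $-1$ on~$\ZZ_p(1)$. For $N$ prime to~$p$ we
put
$$S_N(A)=\bigcup_r\Symb_2(Np^r,A).$$
The $T_m$, $\iota$ and $G_\QQ$ act on this union.

\subsection*{The lattice of an eigenform}

An \emph{ordinary eigenform} is a normalised cusp form $f=\sum a_mq^m$ of
weight $k\ge2$ on $\Gamma_1(M)$ which is an eigenvector of all~$T_m$ and has
$a_p\in\cO^\times$. We set
$$W_f=\{\phi\in\Symb_k(M,\cO)\;:\;\phi|T_m=a_m\phi\text{ for all }m\},
\qquad \Wbar_f=W_f\otimes_\cO\FF.$$
By the Eichler--Shimura isomorphism $W_f$ is free of rank two, and
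$W_f\otimes\CC$ has the basis $\phi_f,\ \phi_f|\iota$. The eigenlattices
$W_f^\pm$ of~$\iota$ thus have rank one. The lattice $W_f$ does not change if
$M$ is replaced by a multiple with the same prime factors.

By Deligne~\cite{Del}, and with our choice of model and twist, $W_f\otimes K$
is the representation $\rho_f$ in which Frobenius at $\ell\nmid M$ has
trace~$a_\ell$. By \cite{Wil88}, Theorem~2.1.4, there is a $G_p$-stable direct
summand $\Fil W_f$ of rank one whose quotient is unramified, with Frobenius
acting by~$a_p$. The group $I_p$ acts on $\Fil W_f$ through a character of
infinite order. We write $C_f\subset\Wbar_f$ for the line spanned by the image
of $\Fil W_f$.

\subsection*{Reduction to weight two}

\begin{lem}\label{weight}
Let $f$ be an ordinary eigenform of tame level~$N$. Evaluation of polynomials
at $(0,1)$ defines injections
$$j_{f,n}:W_f/\varpi^n\to S_N(\cO/\varpi^n)$$
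which commute with the $T_m$, with $\iota$ and with~$G_\QQ$.
\end{lem}

\begin{proof}
Choose $r$ with $\varpi^n\mid p^r$ and enlarge $M$ so that $p^r\mid M$. We have
$(P|\gamma)(0,1)=P(c,a)$. Evaluation modulo~$\varpi^n$ therefore commutes with
all matrices congruent to $\mat1*0*$ modulo~$p^r$. These include
$\Gamma_1(M)$, $\iota$ and the matrices~(\ref{hecke}).

On sheaves, evaluation is induced, up to sign, by the map
$E[p^r]\to E[p^r]/\mu_{p^r}\cong\ZZ/p^r$ for the universal curve~$E$. The last
isomorphism comes from the Weil pairing, so this map is defined over~$\QQ$.
Hence $j_{f,n}$ is Galois equivariant.

Suppose that $\phi\in W_f$ has $\phi(D)(0,1)\equiv0$ modulo~$\varpi$ for
all~$D$. Since
$$P\big|\mat1b0p=P(pX,bX+Y)\equiv P(0,1)\,(bX+Y)^{k-2}\pmod\varpi,$$
we get $a_p\phi=\phi|T_p\equiv0$, and so $\phi\in\varpi W_f$. This proves
injectivity for $n=1$. Writing an element of $W_f$ as a power of~$\varpi$ times
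an element outside $\varpi W_f$ gives it for all~$n$.
\end{proof}

We write $j_f:\Wbar_f\to S_N(\FF)$ for the linear extension of~$j_{f,1}$. The
lemma shows that $\iota=-c$ on~$W_f$ in every weight.

\section{The $q$-expansion of a cohomology class}

In this section we attach a power series over~$\FF$ to a symbol of weight two.
We then show that this construction annihilates no Galois stable space of
ordinary classes on~$X_M$.

We shall use that a function in $\Qbar(X_M)$ without poles on~$Y_M$ has a
$q$-expansion with bounded denominators (\cite{Shi}, Theorem~3.52). Every
function in $\Qbar(X_M)$ is a quotient of two such functions.

\subsection*{Definition and Hecke action}

Let $\cU$ be the multiplicative group $1+q\FF[[q]]$. It is a torsion-free and
$p$-adically complete $\ZZ_p$-module. The $q$-expansion of
$g\in\Qbar(X_M)^\times$ is a constant times $g_1/g_2$, where the $g_i$ are
power series over the integers of a finite extension of~$\QQ_p$ with
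$\bar g_i\neq0$. Dividing $\bar g_1/\bar g_2$ by its leading term gives an
element $u(g)\in\cU$. It depends only on~$g$ and is multiplicative in~$g$.

By Kummer theory, $H^1(X_{M,\Qbar},\mu_{p^n})$ is the group of functions with
divisor divisible by~$p^n$, modulo $p^n$-th powers. So $u$ maps this group to
$\cU/\cU^{p^n}$. We pass to the limit over~$n$, compose with
$H^1_c(Y_M)\to H^1(X_M)$, and extend scalars to~$A$. As pull-back to a higher
level preserves $q$-expansions, the result is an $A$-linear map
$$u:S_N(A)\to\cU\otimes_{\ZZ_p}A,$$
whose target we write additively. Composing it with the $\FF$-linear extension
of $w\mapsto q\,w'/w$ gives
$$\delta:S_N(\FF)\to q\FF[[q]].$$
We use the same letter for the corresponding map on
$H^1(X_{M,\Qbar},\mu_p)\otimes\FF$. Logarithmic differentials are fixed by the
Cartier operator, so that
\begin{equation}\label{cartier}
a_{pm}(\delta x)=a_m(\delta x)^p\qquad\text{for }x\in H^1(X_{M,\Qbar},\mu_p).
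\end{equation}

For a prime $\ell\neq p$, the matrix $B_\ell=\mat\ell001$ maps $S_N(A)$ to
$S_{N\ell}(A)$. This map is Galois equivariant, since it is pull-back along the
morphism $z\mapsto\ell z$, which is defined over~$\QQ$.

\begin{lem}\label{qexp}
\begin{enumerate}[(a)]
\item We have $u(\sigma x)=u(x)$ for $\sigma\in I_p$.
\item We have $a_m(\delta x)=a_1(\delta(x|T_m))$ for all $m\ge1$.
\item We have $\delta(x|B_\ell)(q)=\ell\,(\delta x)(q^\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(a) holds because $I_p$ acts trivially on~$\FF$. For (b) and~(c) we may
assume by linearity that $x$ is the class in $H^1(X_{M,\Qbar},\mu_p)$ of a
function~$g$. Then $x|B_\ell$ is the class of $g(\ell z)$, which gives~(c).

The class $x|T_m$ is represented by the product of the functions
$g\circ\gamma$, with $\gamma$ as in~(\ref{hecke}). For a primitive $d$-th root
of unity~$\zeta_d$, the operation $y\mapsto\prod_by(\zeta_d^bq^{a/d})$ is
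multiplicative, preserves integral power series and commutes with reduction.
Hence $u(x|T_m)$ is represented by
$$\prod_a\prod_b u(g\circ\sigma_a)(\bar\zeta_d^{\,b}q^{a/d}).$$
The inner product is a series in~$q^a$, so only $a=1$ contributes to the
coefficient of~$q$. If $p\nmid m$, the logarithmic derivative of the factor
with $a=1$ is $\sum_n a_{mn}(\delta x)q^n$. This proves~(b) for such~$m$.

For $m=p$ the product is $u(g)(q^{1/p})^p$, which is $u(g)$ with its
coefficients raised to the $p$-th power. By~(\ref{cartier}) we get
$a_n(\delta(x|T_p))=a_{pn}(\delta x)$ for all~$n$. The general case follows
from $T_{p^im}=T_p^iT_m$.
\end{proof}

\subsection*{Roots of modular functions}

\begin{lem}\label{disc}
Let $E$ be a finite extension of~$\QQ_\ell$, for any prime~$\ell$. Let $R$ be
its ring of integers and $\cF$ the fraction field of~$R[[q]]$. If the divisor
of $g\in E(X_M)^\times$ is divisible by~$p$, then
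$g\in E^\times\cdot(1+qR[[q]])\cdot\cF^{\times p}$.
\end{lem}

\begin{proof}
By Weierstrass preparation, $g$ is the product of a constant, an element of
$1+qR[[q]]$ and a quotient $P$ of distinguished polynomials. The Tate curve
defines an analytic map from the open unit disc to~$X_M$, along which $g$ pulls
back to its $q$-expansion. This map is unramified, since its composite with the
inverse of the $j$-invariant is an automorphism of the disc. All zeros and
poles of~$P$ therefore have order divisible by~$p$. As $P$ is a quotient of
monic polynomials, it is a $p$-th power in~$E(q)$.
\end{proof}

Let $H$ be the ordinary part of $H^1(X_{M,\Qbar},\mu_p)$, that is, the largest
subgroup on which $T_p$ is bijective. It is finite and stable under~$G_\QQ$. If
a function $g$ with leading coefficient~$1$ represents a class in~$H$, we write
$g^{1/p}$ for the $p$-th root of its $q$-expansion with leading
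coefficient~$1$.

\begin{lem}\label{bounded}
Suppose that $g$ represents $x\in H$ and that $\delta x=0$. Then the
coefficients of $g^{1/p}$ are bounded in~$\Qbar_p$.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{disc} with $\ell=p$. Take $E$ so large that
$g$, and a representative of each class in~$H$, is defined over~$E$. Let $\pi$
be a uniformiser. Taking $q$-expansions gives a homomorphism
$$\kappa:H\to\cF^\times/E^\times\cF^{\times p}.$$
It carries $T_p$ to the operator
$(\cN y)(q)=\prod_{\zeta^p=1}y(\zeta q^{1/p})$, the norm from $R[[q^{1/p}]]$ to
$R[[q]]$. We use the contraction property of such norms, as in~\cite{Col}.

By Lemma~\ref{disc}, $\kappa(x)$ is the class of some $w\in1+qR[[q]]$. Since
$\delta x=0$, the series $\bar w$ has derivative zero and is thus a $p$-th
power. We may hence assume $w\equiv1$ modulo~$\pi$. The trace from
$R[[q^{1/p}]]$ to $R[[q]]$ is divisible by~$p$, so that
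$$\cN(1+\pi^sR[[q]])\subset1+\pi^{s+1}R[[q]]\qquad(s\ge1).$$
For large~$i$ the series $\cN^iw$ is therefore a $p$-th power in $R[[q]]$. We
can choose such an~$i$ with $T_p^i=1$ on~$H$, and we conclude that $\kappa(x)$
is trivial.

Consequently $g^{1/p}\in\cF$. Its $p$-th power $g$ may have poles in the disc,
so we make the convention, here and below, that $g$ is chosen without poles
on~$Y_M$. This is possible: by Riemann--Roch every divisor class of degree zero
contains an effective divisor minus a multiple of~$\infty$. With this choice
$g$ lies in the integrally closed ring $R[[q]][1/\pi q]$, and hence so does
$g^{1/p}$.
\end{proof}

Thus Lemma~\ref{bounded} is always applied to representatives without poles
on~$Y_M$. The unbounded denominators theorem (\cite{CDT}, Theorem~1.0.1) states
that a holomorphic modular form of integral weight on a subgroup of finite
index in $\SL_2(\ZZ)$, with Fourier coefficients in~$\ZZ$, is modular for a
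congruence subgroup.

\begin{thm}\label{principle}
A $G_\QQ$-stable subspace $Z\subset H\otimes\FF$ with $\delta(Z)=0$ is zero.
\end{thm}

\begin{proof}
We first descend to~$\FF_p$. Let $\sum c_iw_i=0$ be a shortest non-trivial
$\FF$-linear relation among given series $w_i\in\delta(H)$, with $c_1=1$.
By~(\ref{cartier}) we also have $\sum c_i^{1/p}w_i=0$, and subtracting shows
that all $c_i$ lie in~$\FF_p$. Hence the kernel of $\delta$ on $H\otimes\FF$ is
spanned by its intersection with~$H$. The same then holds for the intersection
of the Galois conjugates of this kernel. It thus suffices to show that $x\in H$
is zero if $\delta(\sigma x)=0$ for all $\sigma\in G_\QQ$.

Represent $x$ by a function $g$ over a number field~$L$, with leading
coefficient~$1$ and without poles on~$Y_M$. Then $h=g^{1/p}$ has coefficients
in~$L$. It is holomorphic on~$\HH$ and meromorphic at the cusps. Its stabiliser
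$\Gamma'$ in $\pm\Gamma_1(M)$ has index $1$ or~$p$. We claim that $h$ has
bounded denominators.

At the places above~$p$ this is Lemma~\ref{bounded}, applied to the conjugates
of~$g$. At a place not above~$p$, every element of $1+qR[[q]]$ has a $p$-th
root in $1+qR[[q]]$. So $h\in\cF$ by Lemma~\ref{disc}, and $h$ is bounded
because $R[[q]][1/\pi q]$ is integrally closed. At almost all of these places
$g$ is itself a power of~$q$ times an element of $1+qR[[q]]$, and $h$ is
integral. This proves the claim.

The conjugates $h^\sigma=(g^\sigma)^{1/p}$ have the same properties. For
$b\in L$ the function $\sum_{\sigma:L\to\CC}\sigma(b)h^\sigma$ has rational
coefficients with bounded denominators. After multiplication by an integer and
by a power of the discriminant form, the theorem of~\cite{CDT} applies to it.
As $h$ is a linear combination of these functions, $\Gamma'$ is a congruence
subgroup.

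The order of $g$ at every cusp is divisible by~$p$, so $\Gamma'$ contains all
parabolic elements of $\pm\Gamma_1(M)$. In particular, it contains $-1$ and all
$\SL_2(\ZZ)$-conjugates of $\mat1M01$. By Wohlfahrt's theorem~\cite{Woh}, a
congruence subgroup with this property contains $\Gamma(M)$. Since $\Gamma'$
also contains $\mat1101$, it contains $\Gamma_1(M)$. Thus $h$ is a function
on~$X_M$, and $x=0$.
\end{proof}

\begin{cor}\label{inj}
Let $V$ be an irreducible two-dimensional representation of $G_\QQ$ over~$\FF$.
Let $j:V\to S_N(\FF)$ be an equivariant linear map on whose image $T_p$ acts by
a non-zero scalar. If $\delta\circ j=0$, then $j=0$.
\end{cor}

\begin{proof}
The image of $j$ lies in some $\Symb_2(M,\FF)$. By Theorem~\ref{principle} it
maps to zero in the cohomology of~$X_M$. The kernel of
$H^1_c(Y_M)\to H^1(X_M)$ is a quotient of $H^0(\mathrm{cusps},\FF(1))$. The
cusps are defined over a cyclotomic field, so $G_\QQ$ acts on this kernel
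through an abelian quotient. Hence $V$ does not embed into it.
\end{proof}

\section{Congruences between modular symbols}

In this section we answer Question~(a). The first step is to compute the
$q$-expansion of the symbols attached to an eigenform.

\subsection*{The criterion}

\begin{prop}\label{line}
Let $f$ be an ordinary eigenform with $\Wbar_f$ irreducible.
\begin{enumerate}[(a)]
\item There is a linear form $\pi_f$ on $\Wbar_f$ with kernel~$C_f$ such that
$\delta(j_fv)=\pi_f(v)\,\bar f$ for all $v\in\Wbar_f$.
\item The kernel of $u\circ j_{f,n}$ is $\Fil W_f/\varpi^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi\in\Fil W_f$. Choose $\sigma\in I_p$ such that $\sigma-1$ acts on
$\Fil W_f$ by a unit times~$\varpi^s$, for some $s\ge0$. By Lemmas
\ref{weight} and~\ref{qexp}(a), the element $u(j_{f,n+s}\phi)$ of
$\cU\otimes\cO/\varpi^{n+s}$ is killed by~$\varpi^s$. As $\cU\otimes\cO$ is
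torsion-free, it is divisible by~$\varpi^n$. Thus $u(j_{f,n}\phi)=0$.

Put $\pi_f(v)=a_1(\delta(j_fv))$. The formula in~(a) follows from
Lemma~\ref{qexp}(b). The form $\pi_f$ vanishes on~$C_f$ by what we have just
shown, and it is non-zero by Lemma~\ref{weight} and Corollary~\ref{inj}. This
proves~(a).

Now let $\phi'$ generate a complement of $\Fil W_f$. By~(a), the element
$u(j_{f,n}\phi')$ is not divisible by~$\varpi$. By torsion-freeness it
generates a free $\cO/\varpi^n$-module, and (b) follows.
\end{proof}

\begin{thm}\label{criterion}
Let $f$ and $g$ be ordinary eigenforms of tame level~$N$ and of any weights,
with $\Wbar_f$ irreducible. For $n\ge1$ the following are equivalent.
\begin{enumerate}[(i)]
\item The maps $j_{f,n}$ and $j_{g,n}$ have the same image.
\item We have $f\equiv g$ modulo~$\varpi^n$, and there is an isomorphism of
$\cO[G_\QQ]$-modules $\theta:W_f/\varpi^n\to W_g/\varpi^n$ which maps
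$\Fil W_f/\varpi^n$ onto $\Fil W_g/\varpi^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume~(i). By Lemma~\ref{weight}, the map $\theta=j_{g,n}^{-1}j_{f,n}$ is an
isomorphism commuting with $G_\QQ$ and all~$T_m$. So $f\equiv g$
modulo~$\varpi^n$, and $\theta$ respects the filtrations by
Proposition~\ref{line}(b).

Assume~(ii). We show by induction on $s\le n$ that $j_{f,s}=c_s\,j_{g,s}\theta$
for some $c_s\in\cO$. For $s=0$ there is nothing to prove. Given $c_s$ with
$s<n$, we can write
$$j_{f,s+1}-c_s\,j_{g,s+1}\theta=\varpi^sj'$$
with a Galois and Hecke equivariant map $j':W_f/\varpi\to S_N(\cO/\varpi)$.

By Proposition~\ref{line}(b) and the assumption on~$\theta$, the composite of
the left hand side with~$u$ kills $\Fil W_f$. As $\cU\otimes\cO$ is
torsion-free, so does $u\circ j'$. Lemma~\ref{qexp}(b) now gives
$\delta(j'v)=\pi'(v)\bar f$ for a linear form $\pi'$ vanishing on~$C_f$. Hence
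$\pi'=b\,\pi_g\theta$ for some $b\in\FF$.

Corollary~\ref{inj}, applied to $j'-b\,j_g\theta$, shows that
$j'=b\,j_g\theta$. Both $j'$ and the non-zero map $j_g\theta$ are defined over
$\cO/\varpi$, so $b$ lifts to some $\tilde b\in\cO$. We put
$c_{s+1}=c_s+\varpi^s\tilde b$. Finally, $c_n$ is a unit because
$j_{f,1}\neq0$.
\end{proof}

\subsection*{Removing Euler factors}

Let $\Sigma$ be a finite set of primes different from~$p$. For an ordinary
eigenform $f$ of level~$M$, weight~$k$ and character~$\psi$ we put
$$f_\Sigma=\sum_{(m,\Sigma)=1}a_mq^m,\qquad
P_\ell(f,t)=1-a_\ell t+\psi(\ell)\ell^{k-1}t^2,$$
with $\psi(\ell)=0$ for $\ell\mid M$. Then $f_\Sigma$ is an ordinary eigenform
of level $M\prod_{\ell\in\Sigma}\ell^2$. On modular forms $\ell^{1-k}B_\ell$ is
the substitution $q\mapsto q^\ell$. So the operator
$$D_\Sigma=\prod_{\ell\in\Sigma}P_\ell(f,\ell^{1-k}B_\ell)$$
sends $\phi_f$ to $\phi_{f_\Sigma}$. The next lemma takes the place of Ihara's
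lemma.

\begin{lem}\label{ihara}
If $\Wbar_f$ is irreducible, then $D_\Sigma$ is a Galois equivariant
isomorphism $W_f\to W_{f_\Sigma}$. The map
$j_f^\Sigma=j_{f_\Sigma}\circ D_\Sigma$ satisfies
$\delta(j_f^\Sigma v)=\pi_f(v)\,\bar f_\Sigma$.
\end{lem}

\begin{proof}
The operator $D_\Sigma$ is integral and commutes with~$\iota$. It therefore
maps $W_f$ to~$W_{f_\Sigma}$. Since $(P|B_\ell)(0,1)=\ell^{k-2}P(0,1)$,
evaluation at $(0,1)$ carries $\ell^{1-k}B_\ell$ to the operator
$\ell^{-1}B_\ell$ of weight two. Galois equivariance thus follows from
Lemma~\ref{weight}. The formula follows from Lemma~\ref{qexp}(c) and
Proposition~\ref{line}(a). It shows that $D_\Sigma$ is non-zero
modulo~$\varpi$. By irreducibility it is injective modulo~$\varpi$, and hence
an isomorphism.
\end{proof}

\subsection*{Linear relations}

From now on we fix $V$ and $\alpha$ as in the introduction, with
$\cH=\cH(V,\alpha)$ non-empty. Let $\cH_\Sigma$ consist of the forms in~$\cH$
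whose tame level has all its prime factors in~$\Sigma$. For each $f\in\cH$ we
fix an isomorphism $\Wbar_f\cong V$. It is unique up to a scalar, so the line
$C_f\subset V$ is well defined.

Let $\FF(\alpha)$ be the unramified character of~$G_p$ sending Frobenius
to~$\alpha$. All the forms $\pi_f$ lie in
$$V_\alpha^*=\Hom_{G_p}(V,\FF(\alpha)).$$
This space has dimension two if $G_p$ acts on~$V$ by scalars, and dimension one
otherwise.

\begin{thm}\label{linear}
Let $f_1,\dots,f_s\in\cH_\Sigma$ and $c_1,\dots,c_s\in\FF$. Then
$\sum c_i\,j^\Sigma_{f_i}=0$ if and only if $\sum c_i\,\pi_{f_i}=0$.
\end{thm}

\begin{proof}
The series $\bar f_\Sigma$ is the same for all $f\in\cH_\Sigma$. Indeed, the
Euler polynomial at $\ell\notin\Sigma\cup\{p\}$ reduces to
$\det(1-t\,\mathrm{Frob}_\ell\mid V)$, and the one at~$p$ to $1-\alpha t$. The
map $j=\sum c_i\,j^\Sigma_{f_i}$ takes values in the $\alpha$-eigenspace
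of~$T_p$ in some $S_N(\FF)$. By Lemma~\ref{ihara} we have
$\delta(jv)=\big(\sum c_i\pi_{f_i}(v)\big)\bar f_\Sigma$. The theorem now
follows from Corollary~\ref{inj}.
\end{proof}

\section{Application to Iwasawa invariants}

In this section we answer Question~(b). We make the following assumption. It is
automatic for odd~$p$, and for an elliptic curve at $p=2$ it says that the
discriminant is negative.

\begin{ass}\label{odd}
Complex conjugation does not act on~$V$ by a scalar.
\end{ass}

\subsection*{$p$-adic $L$-functions}

Write $\ZZ_p^\times=\Delta\times\Gamma$ with $\Delta$ finite and
$\Gamma=1+2p\ZZ_p$. The ring $\Omega=\FF[[\Gamma]]$ is a discrete valuation
ring. We denote its valuation by $\ord$, with $\ord0=\infty$.

Let $f$ be an ordinary eigenform and $\phi\in W_f$. As $\phi|T_p=a_p\phi$, the
formula
\begin{equation}\label{measure}
m_\phi(b+p^r\ZZ_p)=a_p^{-r}\,\phi\big([b/p^r]-[\infty]\big)(0,1)
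\end{equation}
defines a measure on~$\ZZ_p^\times$. Let $\eta$ be a character of~$\Delta$, and
let $\phi$ generate $W_f^\pm$, where $\pm$ is the sign of $\eta(-1)$. We define
$L_p(f,\eta)\in\cO[[\Gamma]]$ to be the measure
\begin{equation}\label{branch}
U\mapsto\sum_{a\in\Delta/\pm1}\eta(a)\,m_\phi(aU)
\end{equation}
on~$\Gamma$. This is the $\eta$-branch of the $p$-adic $L$-function
of~\cite{MTT}, normalised by a canonical period. It is well defined up to
$\cO^\times$. Its Iwasawa invariants are $\mu^\an(f)$ and $\lambda^\an(f)$,
where we suppress $\eta$ from the notation.

\begin{cor}
Suppose that $f$ and $g$ satisfy Theorem~\ref{criterion}(ii) and that
$\Wbar_f\cong V$. Then $L_p(f,\eta)$ is congruent modulo~$\varpi^n$ to
$L_p(g,\eta)$ times a unit of~$\cO$.
\end{cor}

\begin{proof}
By Assumption~\ref{odd} and Nakayama's lemma, $W_f$ and $W_g$ are free of rank
one over the group ring $\cO[\langle\iota\rangle]$. So generators of $W_f^\pm$
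and $W_g^\pm$ both map to generators of the $\pm$-part of the common image of
$j_{f,n}$ and~$j_{g,n}$. Now apply~(\ref{measure}).
\end{proof}

By Lemma~\ref{ihara}, we may use $\phi|D_\Sigma$ to define
$L_p(f_\Sigma,\eta)$. Applying $\ell^{1-k}B_\ell$ to~$\phi$ replaces $m_\phi$
by $U\mapsto\ell^{-1}m_\phi(\ell U)$. If $\gamma_\ell$ is the image of $\ell$
in~$\Gamma$, it follows that
\begin{equation}\label{euler}
L_p(f_\Sigma,\eta)=L_p(f,\eta)\prod_{\ell\in\Sigma}
P_\ell\big(f,\eta(\ell)^{-1}\ell^{-1}\gamma_\ell^{-1}\big).
\end{equation}
The factor at~$\ell$ has non-zero image in~$\Omega$, because $\gamma_\ell$ is
transcendental over~$\FF$. Let $e_\ell(f)$ be the valuation of this image.

\begin{cor}\label{pencil}
For each $\Sigma$ and $\eta$ there is a linear map
$\cL_\Sigma:V_\alpha^*\to\Omega$ such that
$$\overline{L_p(f_\Sigma,\eta)}\in\FF^\times\cdot\cL_\Sigma(\pi_f)
\qquad\text{for all }f\in\cH_\Sigma.$$
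\end{cor}

\begin{proof}
By Assumption~\ref{odd}, the vectors $v\in V$ with $cv=-\eta(-1)v$ form a line.
Fix a generator~$v$. Let $\cL_\Sigma(\pi_f)$ be the measure obtained from the
symbol $j_f^\Sigma(v)$ by (\ref{measure}) and~(\ref{branch}), with $\alpha$ in
place of~$a_p$. By Theorem~\ref{linear} this defines a linear map on the span
of the~$\pi_f$, which we extend to~$V_\alpha^*$ if necessary. Since $\iota=-c$,
a generator of $W_f^\pm$ reduces to a non-zero multiple of~$v$.
\end{proof}

\begin{rem}
If $p=2$ and $c$ acts trivially on~$V$, the same proof gives a bilinear map
$V_\alpha^*\times V\to\Omega$. The reduction of $L_p(f_\Sigma,\eta)$ is its
value at $\pi_f$ and at the reduction of a generator of~$W_f^\pm$. It thus
depends on two lines, one at~$2$ and one at infinity.
\end{rem}

\subsection*{Selmer groups}

Whenever we speak of algebraic invariants, we assume that $p$ is odd and
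$\eta=1$. Let $\QQ_\infty$ be the cyclotomic $\ZZ_p$-extension of~$\QQ$, with
group~$\Gamma$, and let $I$ be its inertia group at the prime above~$p$. Let
$G_\Sigma$ be the Galois group over~$\QQ_\infty$ of the maximal extension
unramified outside $\Sigma\cup\{p,\infty\}$.

For $f\in\cH_\Sigma$, Greenberg's Selmer group $\Sel(f)$ consists of the
classes in $H^1(G_\Sigma,W_f\otimes K/\cO)$ which are locally trivial
above~$\Sigma$ and vanish in $H^1(I,(W_f/\Fil W_f)\otimes K/\cO)$. The equality
$\mu^\alg(f)=0$ means that $\Sel(f)$ is cofinitely generated over~$\cO$, and
then $\lambda^\alg(f)$ is its corank. For $*\in\{\an,\alg\}$ we put
$$\nu^*_\Sigma(f)=\begin{cases}
\lambda^*(f)+\sum_{\ell\in\Sigma}e_\ell(f)&\text{if }\mu^*(f)=0,\\
\infty&\text{otherwise.}\end{cases}$$
The rule~(\ref{rule}) is the statement $\nu^*_\Sigma(f)=\nu^*_\Sigma(g)$.

For $\pi\in V_\alpha^*$ let
$$\Sel_\Sigma(V,\pi)=\ker\big(H^1(G_\Sigma,V)\xrightarrow{\ \pi\ }H^1(I,\FF)\big).$$
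Greenberg and Vatsal prove that
\begin{equation}\label{gv}
\nu^\alg_\Sigma(f)=\dim_\FF\Sel_\Sigma(V,\pi_f)
\end{equation}
(\cite{GV}, Corollary~2.3 and Propositions 2.4, 2.5 and~2.8). These results
concern a single representation with a given ordinary filtration. They apply
because $p$ is odd, $W_f/\Fil W_f$ is unramified and $V$ is irreducible.

\begin{lem}\label{order}
Let $*\in\{\an,\alg\}$ and suppose that $\cH_\Sigma$ is non-empty. There are an
integer $t_\Sigma$ and a linear map $z_\Sigma:V_\alpha^*\to\Omega$ such that
$$\nu_\Sigma^*(f)=t_\Sigma+\ord z_\Sigma(\pi_f)\qquad\text{for all }f\in\cH_\Sigma.$$
If the $\pi_f$ with $f\in\cH_\Sigma$ span~$V_\alpha^*$, then
enlarging~$\Sigma$ multiplies $z_\Sigma$ by a non-zero element of~$\Omega$.
\end{lem}

\begin{proof}
In the analytic case take $t_\Sigma=0$ and $z_\Sigma=\cL_\Sigma$, and
use~(\ref{euler}). The last assertion holds because the Euler factor at
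$\ell\notin\Sigma$ has the same reduction for all $f\in\cH_\Sigma$.

In the algebraic case let $\cX$ be the $\FF$-dual of $H^1(G_\Sigma,V)$. It is a
finitely generated $\Omega$-module. As $V$ is odd, the global Euler
characteristic formula shows that its rank is at least one.

By local duality, the dual of $H^1(\QQ_{\infty,p},\FF(\alpha))$ is
$H^1(\QQ_p,\FF(\alpha^{-1})(1)\otimes\Omega)$. This module has rank one by the
local Euler characteristic formula. It is torsion-free, since
$H^0(\QQ_p,\FF(\alpha^{-1})(1))=0$ for odd~$p$. Let $\cY$ be the dual of the
image of $H^1(\QQ_{\infty,p},\FF(\alpha))$ in $H^1(I,\FF)$. It is a submodule
of finite colength, and so it is free on one generator~$y$.

Each $\pi\in V_\alpha^*$ induces a map $\cY\to\cX$. The image $x(\pi)$ of~$y$
is linear in~$\pi$, and the dual of $\Sel_\Sigma(V,\pi)$ is
$\cX/\Omega x(\pi)$. If $\cX$ has rank at least two, this quotient always has
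infinite length, and we take $z_\Sigma=0$. Otherwise let $t_\Sigma$ be the
length of $\cX_{\mathrm{tors}}$, and let $z_\Sigma(\pi)$ be the image of
$x(\pi)$ in $\cX/\cX_{\mathrm{tors}}\cong\Omega$. Then $\cX/\Omega x(\pi)$ has
length $t_\Sigma+\ord z_\Sigma(\pi)$, and we conclude by~(\ref{gv}).

Only finitely many primes of $\QQ_\infty$ lie above a given~$\ell$. Enlarging
$\Sigma$ therefore replaces $\cX$ by a module mapping onto it with kernel of
finite length, compatibly with~$x(\pi)$. This changes neither the rank nor the
torsion-free quotient.
\end{proof}

\subsection*{The exceptional line}

\begin{thm}\label{main}
Let $*\in\{\an,\alg\}$. There is a line $C^*\subset V$, depending in the
analytic case on~$\eta$, such that the following holds for all $\Sigma$ and all
$f,g\in\cH_\Sigma$.
\begin{enumerate}[(a)]
\item If $C_f=C_g$, or if both lines differ from~$C^*$, then
$\nu^*_\Sigma(f)=\nu^*_\Sigma(g)$.
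\item If $C_f\neq C^*$ and $C_g=C^*$, then $\nu^*_\Sigma(f)<\nu^*_\Sigma(g)$,
unless both are infinite.
\end{enumerate}
In particular, the rule~(\ref{rule}) holds on all of~$\cH$ if $G_p$ does not
act on~$V$ by scalars.
\end{thm}

\begin{proof}
If $C_f=C_g$, then $\pi_f$ and $\pi_g$ are proportional and Lemma~\ref{order}
gives the equality. If all forms in~$\cH$ have the same line, as happens in the
non-scalar case, we can thus take any other line for~$C^*$.

Otherwise $V_\alpha^*$ is the full dual of~$V$, and for some $\Sigma_0$ it is
spanned by the $\pi_f$ with $f\in\cH_{\Sigma_0}$. Enlarging $\Sigma$ adds the
same integer to $\nu^*_\Sigma(f)$ and~$\nu^*_\Sigma(g)$, so we may assume that
$\Sigma\supset\Sigma_0$. By Lemma~\ref{order} we then only have to compare the
valuations of $z(\pi_f)$ and $z(\pi_g)$, where $z=z_{\Sigma_0}$.

If $z=0$, any line will do. If not, let $d$ be the smallest valuation on the
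image of~$z$, and let $\mathfrak m$ be the maximal ideal of~$\Omega$. The
induced map $V_\alpha^*\to\mathfrak m^d/\mathfrak m^{d+1}$ has a
one-dimensional kernel, which is the annihilator of a line~$C^*$. A non-zero
form $\pi$ has $\ord z(\pi)>d$ if $\ker\pi=C^*$, and $\ord z(\pi)=d$ otherwise.
\end{proof}

\begin{cor}
Let $p$ be odd, $\eta=1$ and $f,g\in\cH$. Suppose that $C_f=C_g$, or that
neither line belongs to $\{C^\an,C^\alg\}$. If $\mu^\an=\mu^\alg=0$ and
$\lambda^\an=\lambda^\alg$ hold for~$f$, then they hold for~$g$.
\end{cor}

\begin{proof}
The numbers $e_\ell$ are the same on both sides, so this follows from
Theorem~\ref{main}(a).
\end{proof}

As in \cite{GV} and~\cite{EPW}, these equalities turn Kato's
divisibility~\cite{Kato} into the main conjecture for~$g$.

\section{Realising the exceptional line}\label{SecLines}

In this section we show that case~(b) of Theorem~\ref{main} occurs. Thus the
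exclusion of scalar representations in \cite{GV} and~\cite{EPW} cannot simply
be dropped, except in a family in which every $\mu$-invariant is positive.

\subsection*{Elliptic curves at the prime $2$}

Let $L$ be a complex cubic field in which $2$ splits completely, such as
Dedekind's field of discriminant $-503$. Let $V_0$ be the two-dimensional
irreducible representation over~$\FF_2$ of the Galois group $S_3$ of its normal
closure. The non-zero vectors of~$V_0$ correspond to the three embeddings
$L\to\QQ_2$. The representation $V=V_0\otimes\FF$ is irreducible, trivial
on~$G_2$, and satisfies Assumption~\ref{odd}.

Let $E$ be an elliptic curve over~$\QQ$ with good ordinary reduction at~$2$ and
$E[2]\cong V_0$, and let $f$ be its ordinary stabilised newform. We can take
$\cO=\ZZ_2$. By irreducibility $W_f$ is isomorphic to the Tate module of~$E$,
and $C_f$ is spanned by the kernel of reduction in~$E[2]$.

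\begin{prop}\label{three}
Each of the three lines of~$V_0$ arises from such a curve. If
$f_1,f_2,f_3\in\cH_\Sigma$ belong to three such curves with distinct lines,
then
$$L_2(f_{1,\Sigma},\eta)+L_2(f_{2,\Sigma},\eta)+L_2(f_{3,\Sigma},\eta)
\equiv0\pmod2.$$
Unless all three $\mu$-invariants are positive, two of the numbers
$\nu^\an_\Sigma(f_i)$ are equal and the third is strictly larger.
\end{prop}

\begin{proof}
Order the three embeddings in any way. Choose $\xi\in L$ close to $(-1,0,-16)$
in $L\otimes\QQ_2=\QQ_2^3$. Its characteristic polynomial $x^3+ax^2+bx+e$ has
$(a,b,e)$ close to $(17,16,0)$. The curve $y^2=x^3+ax^2+bx+e$ has
$2$-torsion~$V_0$. The substitution $x=4X$, $y=8Y+4X$ gives the equation
$$Y^2+XY=X^3+\tfrac{a-1}4X^2+\tfrac b{16}X+\tfrac e{64},$$
which reduces to the ordinary elliptic curve $Y^2+XY=X^3+X$. The point of order
two with $x$ close to $-1$ has non-integral $X$-coordinate, so it reduces to
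the origin. It corresponds to the first embedding, which was arbitrary.

For the second assertion, identify each $W_{f_i}/2$ with~$V_0$. Then the
$\pi_{f_i}$ are non-zero multiples of the three non-zero linear forms on~$V_0$.
By Theorem~\ref{linear}, the maps $j^\Sigma_{f_i}$ are linearly dependent
over~$\FF$, while any two are independent. As they are defined over~$\FF_2$,
their sum is zero. Generators of the $W_{f_i}^\pm$ all reduce to the unique
non-zero vector of~$V_0$ fixed by~$c$. This gives the congruence.

Finally, if three elements of $\FF_2[[\Gamma]]$ have sum zero and are not all
zero, then their smallest valuation is attained exactly twice.
\end{proof}

\subsection*{Large primes}

We use the following case of \cite{FKP}, Theorem~A, valid for $p$ larger than
an absolute constant. Let $V$ be odd and irreducible over $\QQ(\mu_p)$. Fix a
geometric lift of $\det V$. At $p$ and at the ramified primes, fix local lifts
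with this determinant, the one at~$p$ being de Rham with distinct Hodge--Tate
weights. For each of them fix an irreducible component containing it, in the
generic fibre of the local lifting ring (of the given Hodge and inertial type
at~$p$). Then $V$ has a geometric lift which lies on these components, and
which agrees with the local lifts modulo any given power of~$p$, up to
conjugation by matrices reducing to the identity.

\begin{prop}\label{all}
There is a constant $p_0$ with the following property. If $p\ge p_0$ and $G_p$
acts on~$V$ by scalars, then every line $C\subset V$ equals $C_f$ for some
$f\in\cH$. Consequently, if $\mu^*$ vanishes for one form in~$\cH$, then the
rule~(\ref{rule}) fails for the invariants of type~$*$ of some pair of forms
in~$\cH$.
\end{prop}

\begin{proof}
Let $\chi$ be the $p$-adic cyclotomic character. As determinant we take
$\chi^{p-1}$ times the Teichm\"uller lift of $\det V$. At the primes different
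from~$p$ we take the restrictions of $\rho_{f_0}$ for some $f_0\in\cH$, twisted
to have this determinant. Such a twist exists because $p$ is odd.

At~$p$ we choose a basis of~$V$ whose first vector spans~$C$, and we take the
lift $\tilde\alpha\otimes(\chi^{p-1}\oplus1)$. Here $\tilde\alpha$ is the
Teichm\"uller lift of~$\FF(\alpha)$. The crystalline locus is a union of
components of the local lifting ring, and we choose one of these containing our
lift. We obtain a global lift~$\rho$, crystalline with the Hodge--Tate weights
of $\chi^{p-1}\oplus1$, whose restriction to~$G_p$ agrees with the chosen lift
modulo~$p^2$, up to a conjugation as above.

For $p\ge5$, every odd irreducible geometric two-dimensional representation
of~$G_\QQ$ with distinct Hodge--Tate weights is modular up to twist
(\cite{Pan}, Theorem~1.0.4). So $\rho$ comes from a newform of weight~$p$ and
level prime to~$p$. This newform is ordinary, since otherwise $V$ would be
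irreducible on~$G_p$ by Fontaine's theorem (\cite{Ed92}, Theorem~2.6). Let
$f\in\cH$ be its ordinary stabilisation.

Choose $\sigma\in I_p$ with $\chi^{p-1}(\sigma)=1+p$. The endomorphism
$(\rho(\sigma)-1)/p$ is integral, and its image lies in the ordinary line. Its
reduction is a projection onto~$C$. Hence $C_f=C$. The last assertion follows
from Theorem~\ref{main}, applied to a form with line~$C^*$ and a form with any
other line.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} A.~Agashe, K.~Ribet, W.~Stein. \emph{The Manin constant.}
Pure Appl.\ Math.\ Q.\ 2 (2006).

\bibitem{AS} A.~Ash, G.~Stevens. \emph{Modular forms in characteristic $\ell$
and special values of their $L$-functions.} Duke Math.\ J.\ 53 (1986).

\bibitem{BD} A.~Betina, M.~Dimitrov. \emph{A geometric view on Iwasawa theory.}
arXiv:2011.06579.

\bibitem{BMP} A.~Betina, A.~Maksoud, A.~Pozzi. \emph{The eigencurve at
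crystalline points with scalar Frobenius and Gross--Stark regulators.}
arXiv:2502.00876.

\bibitem{CDT} F.~Calegari, V.~Dimitrov, Y.~Tang. \emph{The unbounded
denominators conjecture.} J.\ Amer.\ Math.\ Soc.\ 38 (2025).

\bibitem{CG} F.~Calegari, D.~Geraghty. \emph{Modularity lifting beyond the
Taylor--Wiles method.} Invent.\ Math.\ 211 (2018).

\bibitem{CLN} Z.~Chi, S.~Liu, P.~Nie. \emph{On the Manin constant.}
arXiv:2610.25672.

\bibitem{Col} R.~Coleman. \emph{Division values in local fields.}
Invent.\ Math.\ 53 (1979).

\bibitem{Del} P.~Deligne. \emph{Formes modulaires et repr\'esentations
$\ell$-adiques.} S\'eminaire Bourbaki, exp.~355 (1969).

\bibitem{DI} F.~Diamond, J.~Im. \emph{Modular forms and modular curves.}
In: Seminar on Fermat's Last Theorem, CMS Conf.\ Proc.\ 17 (1995).

\bibitem{Ed92} B.~Edixhoven. \emph{The weight in Serre's conjectures on modular
forms.} Invent.\ Math.\ 109 (1992).

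\bibitem{Ed06} B.~Edixhoven. \emph{Comparison of integral structures on spaces
of modular forms of weight two, and computation of spaces of forms mod~$2$ of
weight one.} J.\ Inst.\ Math.\ Jussieu 5 (2006).

\bibitem{EPW} M.~Emerton, R.~Pollack, T.~Weston. \emph{Variation of Iwasawa
invariants in Hida families.} Invent.\ Math.\ 163 (2006).

\bibitem{FKP} N.~Fakhruddin, C.~Khare, S.~Patrikis. \emph{Relative deformation
theory, relative Selmer groups, and lifting irreducible Galois
representations.} Duke Math.\ J.\ 170 (2021).

\bibitem{GV} R.~Greenberg, V.~Vatsal. \emph{On the Iwasawa invariants of
elliptic curves.} Invent.\ Math.\ 142 (2000).

\bibitem{Kato} K.~Kato. \emph{$p$-adic Hodge theory and values of zeta
functions of modular forms.} Ast\'erisque 295 (2004).

\bibitem{Kil} L.~Kilford. \emph{Some non-Gorenstein Hecke algebras attached to
spaces of modular forms.} J.\ Number Theory 97 (2002).

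\bibitem{Mat} K.~Matsuno. \emph{On the $2$-adic Iwasawa invariants of ordinary
elliptic curves.} Int.\ J.\ Number Theory 4 (2008).

\bibitem{Maz77} B.~Mazur. \emph{Modular curves and the Eisenstein ideal.}
Publ.\ Math.\ IH\'ES 47 (1977).

\bibitem{Maz79} B.~Mazur. \emph{On the arithmetic of special values of $L$
functions.} Invent.\ Math.\ 55 (1979).

\bibitem{MTT} B.~Mazur, J.~Tate, J.~Teitelbaum. \emph{On $p$-adic analogues of
the conjectures of Birch and Swinnerton-Dyer.} Invent.\ Math.\ 84 (1986).

\bibitem{Pan} L.~Pan. \emph{The Fontaine--Mazur conjecture in the residually
reducible case.} J.\ Amer.\ Math.\ Soc.\ 35 (2022).

\bibitem{RT} \emph{Rational torsion of modular Jacobians.} Preprint,
arXiv:2612.16634.

\bibitem{Shi} G.~Shimura. \emph{Introduction to the arithmetic theory of
automorphic functions.} Princeton University Press, 1971.

\bibitem{Vat99} V.~Vatsal. \emph{Canonical periods and congruence formulae.}
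Duke Math.\ J.\ 98 (1999).

\bibitem{Vat05} V.~Vatsal. \emph{Multiplicative subgroups of $J_0(N)$ and
applications to elliptic curves.} J.\ Inst.\ Math.\ Jussieu 4 (2005).

\bibitem{WieFaith} G.~Wiese. \emph{On the faithfulness of parabolic cohomology
as a Hecke module over a finite field.} J.\ Reine Angew.\ Math.\ 606 (2007).

\bibitem{WieMult} G.~Wiese. \emph{Multiplicities of Galois representations of
weight one.} Algebra Number Theory 1 (2007).

\bibitem{Wil88} A.~Wiles. \emph{On ordinary $\lambda$-adic representations
associated to modular forms.} Invent.\ Math.\ 94 (1988).

\bibitem{Wil95} A.~Wiles. \emph{Modular elliptic curves and Fermat's Last
Theorem.} Ann.\ of Math.\ 141 (1995).

\bibitem{Woh} K.~Wohlfahrt. \emph{An extension of F.~Klein's level concept.}
Illinois J.\ Math.\ 8 (1964).

\end{thebibliography}

\end{document}
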